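\documentclass[varenna]{cimento}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}
\renewcommand{\vec}{\bm}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}

\title{Ground state of spin-orbit-coupled Bose gases beyond the two-plane-wave Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The phase diagram of a Bose-Einstein condensate with Raman-induced spin-orbit coupling is usually derived from a
superposition of two plane waves. We minimize the Gross-Pitaevskii energy without any Ansatz, assuming that the
spin-spin interaction energy is small on the scale of the recoil energy. The Raman coupling and the detuning are
unrestricted, and the density-density interaction may be arbitrarily strong. At zero detuning we prove that the stripe,
plane-wave, and single-minimum states are the only ground states, and we obtain the exact leading density correction
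to the stripe boundary. The energy barrier that makes this transition first order in the variational theory is
spurious. The true barrier appears only at third order in the density and fourth order in the Raman coupling. We
calculate it in closed form and show that it is positive. It fixes the range of metastability and a tricritical
detuning, above which stripes form continuously through the closing of the roton gap.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Raman lasers can tie the spin of an ultracold atom to its momentum, producing a dispersion with two degenerate
minima~\cite{Lin2011}. A Bose-Einstein condensate with this spin-orbit coupling may occupy one minimum, forming the
plane-wave (PW) phase, or both, forming the supersolid stripe phase~\cite{Li2017,Putra2020}. At strong Raman coupling the
minima merge and the gas is in the single-minimum (SM) phase. The standard phase diagram, recently reviewed by Martone and
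Stringari~\cite{Martone2026}, was obtained by minimizing the Gross-Pitaevskii (GP) energy over superpositions of two plane
waves~\cite{Ho2011,Li2012}. It contains a direct first-order transition between the stripe and PW phases.

This Ansatz does not solve the GP equation, whose striped solutions contain infinitely many harmonics~\cite{Li2013}. Their
effect on the transition has been computed numerically~\cite{Chen2018}, and the stripe phase has been described analytically
to second order in the Raman coupling~\cite{Martone2021}. Stripes with unequal occupation of the two minima have been studied
as traveling patterns~\cite{MartoneShlyapnikov}, and rigorous results exist for a real-valued one-dimensional model derived
from Rashba coupling~\cite{Aftalion2017}. These works consider prescribed classes of wave functions, and leave open whether
some other state has a lower energy. The question is delicate. To first order in the interaction, the energy at the transition
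does not depend on the relative population imbalance $P$ of the two minima. The first term that lifts this degeneracy decides
between a direct jump from $P=0$ to $P=\pm1$ and an intermediate phase of polarized stripes. (Quantum fluctuations lift a
similar degeneracy in ordinary mixtures~\cite{Naidon2021}.) The Ansatz produces such a term at second order in the density,
which is also the order of the contributions that it omits.

In this paper we solve the unrestricted minimization problem for weak spin-spin interaction. After introducing the variables
in Sec.~\ref{sec:model}, we state the results in Sec.~\ref{sec:gs} and prove them in Secs.~\ref{sec:red}--\ref{sec:order}.

\section{Energy functional and spin variables}
\label{sec:model}
For equal intraspecies couplings the GP energy of the spinor $\Psi$ is
\begin{equation}
E = \int \dif\vec{r} \left\{ \Psi^\dagger \left[ \frac{(\vec{p} - \hbar k_R \hat{\vec{e}}_x \sigma_z)^2}{2m}
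+ \frac{\hbar\Omega_R}{2} \sigma_x + \frac{\hbar\delta_R}{2} \sigma_z \right] \Psi
+ \frac{g_{dd}}{2} n^2 + \frac{g_{ss}}{2} S_z^2 \right\} .
\label{eq:energy}
\end{equation}
Here $\Omega_R>0$ is the Raman coupling, $\vec{S} = \Psi^\dagger(-\sigma_x,\sigma_y,\sigma_z)\Psi$ is the spin density with a
convenient sign convention, and $n=|\vec{S}|$ is the total density. By symmetry we may take the detuning $\delta_R\leq0$. We
admit all wave functions that are periodic, up to a phase, in a box of any size. A ground state is one that minimizes $E-\mu N$
per unit volume among all of them. It then also minimizes the energy at its own average density.

We measure lengths in units of $1/k_R$, energies in units of $E_R=\hbar^2k_R^2/2m$, and densities in units of $n_0$, the density
of the uniform (PW or SM) state with chemical potential $\mu$. The interactions enter through
\begin{equation}
G = \frac{g_{dd} n_0}{E_R} \, , \qquad \gamma = \frac{g_{ss} n_0}{2E_R} \, , \qquad \tau = \frac{G}{2+G} \, .
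\end{equation}
For $\gamma<1$ the laser parameters determine unique numbers $0<t\leq1$ and $\lambda\geq0$ such that
\begin{equation}
\frac{\hbar\Omega_R}{2E_R} = t \, (2-2\gamma+\lambda) \, , \qquad \frac{\hbar|\delta_R|}{2E_R} = \lambda k \, , \qquad
k=\sqrt{1-t^2} \, .
\label{eq:param}
\end{equation}
The uniform state has wave vector $k$, spin density $\vec{S}_0=(t,0,k)$, and $\mu=G-t^2+2\gamma-\lambda$. It is a PW state for
$t<1$ and the SM state for $t=1$.

Let $\mathcal{D}=\partial_x-\mi\sigma_z+t\sigma_y$, so that
$|\mathcal{D}\Psi|^2=|(\partial_x-\mi\sigma_z)\Psi|^2-2tS_x+t^2n+t\,\partial_xS_y$. Up to a total derivative, the density of
$E-\mu N$, measured from that of the uniform state, equals $|\nabla_\perp\Psi|^2+|\mathcal{D}\Psi|^2+U$, where
\begin{equation}
U = \frac{G}{2}(n-1)^2 + \gamma (S_z-k)^2 + (\lambda-2\gamma)(n-\vec{S}_0\cdot\vec{S}) \, .
\label{eq:U}
\end{equation}
The transverse gradient is nonnegative, so it is enough to minimize over functions of $x$. The solutions of $\mathcal{D}\Psi=0$
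obey $\vec{S}'=\vec{v}$, with $\vec{v}=2(-S_y,\,S_x-tn,\,0)$. For a general spinor one has
$n|\mathcal{D}\Psi|^2=|\vec{S}'-\vec{v}|^2/4+(\mathrm{Im}\,\Psi^\dagger\mathcal{D}\Psi)^2$. The last term is removed by a choice
of the overall phase of $\Psi$, unique up to a constant. The problem is therefore to minimize the spatial average
$\langle\mathcal{L}\rangle$ over periodic paths $\vec{S}(x)$, with
\begin{equation}
\mathcal{L} = \frac{|\vec{S}'-\vec{v}|^2}{4n} + U \, .
\label{eq:L}
\end{equation}
This functional is invariant under the reflection $(x,S_y)\to(-x,-S_y)$ and under $(t,S_x,S_y)\to(-t,-S_x,-S_y)$. For $\lambda=0$
it is also invariant under $S_z\to-S_z$.

For any function $\mathcal{F}(\vec{S})$, completing the square gives
\begin{equation}
\mathcal{L} = \frac{\dif\mathcal{F}}{\dif x} + \frac{|\vec{D}|^2}{4n} + \mathcal{R} \, , \quad
\vec{D} = \vec{S}'-\vec{v}-2n\nabla\mathcal{F} \, , \quad
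\mathcal{R} = U - \vec{v}\cdot\nabla\mathcal{F} - n|\nabla\mathcal{F}|^2 ,
\label{eq:square}
\end{equation}
where $\nabla$ now acts on $\vec{S}$. This is the classical Hamilton-Jacobi device for bounding an average action (see, e.g.,
\cite{Contreras1998}). We shall call $\vec{D}=0$ the flow of $\mathcal{F}$. When $\mathcal{F}$ is written in terms of $n,S_x,S_y$,
with partial derivatives $\mathcal{F}_n,\mathcal{F}_x,\mathcal{F}_y$,
\begin{equation}
n|\nabla\mathcal{F}|^2 = 2\mathcal{F}_n\,(n\mathcal{F}_n+S_x\mathcal{F}_x+S_y\mathcal{F}_y)
- n\,(\mathcal{F}_n^2-\mathcal{F}_x^2-\mathcal{F}_y^2) \, .
\label{eq:grad}
\end{equation}

For $t<1$ we also use the variables
\begin{equation}
I = \frac{n-tS_x}{k^2} \, , \qquad (\xi,\eta,\zeta) = \left( \frac{S_x-tn}{k^2} , \frac{S_y}{k} , \frac{S_z}{k} \right) ,
\label{eq:boost}
\end{equation}
which satisfy $I^2=\xi^2+\eta^2+\zeta^2$ and $n=I+t\xi$. The field $\vec{v}$ becomes a rigid rotation about the $\zeta$ axis at
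the rate $2k$. Setting $\iota=I-1$ and $\Lambda=k^2\lambda$, one finds
\begin{equation}
U = \frac{G}{2}(\iota+t\xi)^2 + \gamma k^2(\iota^2-\xi^2-\eta^2) + \Lambda\,(I-\zeta) \, .
\label{eq:Uboost}
\end{equation}
In the ideal gas, $I$ and $\zeta$ are the sum and the difference of the densities of atoms in the two minima.

\section{Interacting ground state}
\label{sec:gs}
Fix any $K>0$; the choice $K=1$ covers all mixtures with $g_{ss}>0$ and repulsive interspecies interaction. We shall prove that
there is a number $\gamma_0>0$, depending only on $K$, such that the statements below hold whenever
\begin{equation}
0 < g_{ss} \leq K g_{dd} \, , \qquad \gamma \leq \gamma_0 \, .
\label{eq:hyp}
\end{equation}
No upper bound is placed on $G$, $\Omega_R$, or $|\delta_R|$, and the constants in the error terms depend only on $K$. The
central quantity is
\begin{equation}
B = \frac{\tau^3 t^4}{k^8} \; \frac{59-57\tau+9\tau^2}{32\,(4-3\tau)} \; \frac{472-152\,t^2+31\,t^4}{236\,(2+t^2)} \, ,
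\label{eq:B}
\end{equation}
which is positive for all $0<\tau<1$ and $0<t<1$.
\begin{enumerate}
\renewcommand{\labelenumi}{\Roman{enumi}.}
\item Up to symmetries there are at most two ground states, the uniform state and one stripe state. At zero detuning the latter
has $S_z=0$ at every point, so that no phase of polarized stripes exists.

\item At zero detuning the ground state is striped for $\Omega_R<\Omega_{\mathrm{cr1}}$, is a PW state from
$\Omega_{\mathrm{cr1}}$ up to the known value $\hbar\Omega_{\mathrm{cr2}}=4E_R-2g_{ss}n_0$~\cite{Li2012}, and is the SM state
beyond it. The first threshold is
\begin{equation}
\hbar\Omega_{\mathrm{cr1}} = 4E_R \sqrt{\frac{(2+G)\,g_{ss}}{g_{dd}+(2+G)\,g_{ss}}} \; [1+O(\gamma)] \, .
\label{eq:cr1}
\end{equation}
At low density one has the sharper expansion
\begin{equation}
\hbar\Omega_{\mathrm{cr1}} = 4E_R \sqrt{\frac{2g_{ss}}{g_{dd}+2g_{ss}}}
\left[ 1 + \frac{(4g_{dd}-3g_{ss})\,n_0}{16E_R} + O(G^2) \right] .
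\label{eq:cr1dilute}
\end{equation}

\item The transition at $\Omega_{\mathrm{cr1}}$ is of first order. At this point the lowest value of $\langle\mathcal{L}\rangle$
for stripes of imbalance $P$, defined precisely in Sec.~\ref{sec:red}, is
\begin{equation}
e(P) = B\,P^2(1-P^2)\,[1+O(\gamma)] \, .
\label{eq:barrier}
\end{equation}
With the same relative accuracy, the magnetic susceptibility per atom of the stripes at the transition is $k^2/(2BE_R)$. It
diverges at a distance $B\,\Omega_{\mathrm{cr1}}/2\gamma$ above the transition, and the roton gap of the PW state closes at the
same distance below it.

\item At finite detuning the boundary of the stripe phase is of first order for $|\delta_R|<\delta_{\mathrm{t}}$ and continuous
for $|\delta_R|\geq\delta_{\mathrm{t}}$, where
\begin{equation}
\hbar\delta_{\mathrm{t}} = \frac{16\,B}{k}\,E_R\,[1+O(\gamma)] \, .
\label{eq:tri}
\end{equation}
On the first-order part the imbalance jumps from $1$ to a value given, to leading order, by
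$P(1+P)^2=4|\delta_R|/\delta_{\mathrm{t}}$. The continuous part coincides exactly with the closing of the roton gap.
\end{enumerate}

The $G\to0$ limit of Eq.~\eqref{eq:cr1} is the result of Refs.~\cite{Ho2011,Li2012}, and its limit of weak Raman coupling can be
inferred from the stripe energy of Ref.~\cite{Martone2021}. The density correction in Eq.~\eqref{eq:cr1dilute} and the
barrier~\eqref{eq:barrier} instead contradict the variational theory. At zero detuning and fixed density, the energy per atom of
the two-plane-wave Ansatz~\cite{Li2012}, minimized at given $P$, is
\begin{equation}
\frac{G}{2} + \gamma P^2 - \frac{(\hbar\Omega_R/2E_R)^2}{4+G(1-P^2)-4\gamma P^2} \, .
\end{equation}
It gives $2g_{dd}-4g_{ss}$ in place of $4g_{dd}-3g_{ss}$ in Eq.~\eqref{eq:cr1dilute}. At low density it also gives a barrier
coefficient $G^2t^2/16k^4$, whereas $B$ is of order $G^3t^4$. The Ansatz thus predicts the right order of the transition through
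a term that is absent from the GP theory.

For $(g_{dd}n_0,g_{ss}n_0)=(1,0.2)E_R$ and $(1.2,0.32)E_R$, the published numerical values of $\hbar\Omega_{\mathrm{cr1}}/E_R$ are
$2.47$~\cite{Chen2018} and $2.70$~\cite{Martone2021}. The leading term of Eq.~\eqref{eq:cr1} gives $2.45$ and $2.71$, while the
Ansatz is too low by $8$--$9\%$. This agreement is better than our error estimate guarantees, and we do not expect
Eq.~\eqref{eq:B} to be as accurate at such large $\gamma$.

\section{Reduction to a single variable}
\label{sec:red}
In this section $c$ and $C$ denote positive constants that depend only on $K$ and may change from line to line. Since
$0\leq n-\vec{S}_0\cdot\vec{S}\leq2n$, Eq.~\eqref{eq:U} shows that the uniform state is the only ground state when
$\lambda\geq2\gamma$. We therefore take $\lambda<2\gamma$. Using $\gamma\leq KG/2$, the same equation gives
\begin{equation}
U \geq \frac{G}{2}(n-1)^2 - 4\gamma n \geq \frac{G}{4}(n-1)^2 - C\gamma \, .
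\label{eq:Ubound}
\end{equation}
In particular $U>0$ for $n\leq c$, and $U\geq G(n-1)^2/4$ for $n$ larger than a constant $n_1\geq2$.

\paragraph{Large Raman coupling}
We first show that the ground state is uniform if
\begin{equation}
32\,\gamma k^2 \leq G t^2 \qquad \text{and} \qquad \gamma \leq c\,t^2 \, .
\label{eq:large}
\end{equation}
It suffices to treat $\lambda=0$, because the term proportional to $\lambda$ is nonnegative and vanishes at $\vec{S}_0$. With
$\nu=n-1$ and $w=S_x-tn$, one has $U=G\nu^2/2+\gamma(k^2\nu^2-2t\nu w-w^2-S_y^2)$. For $\mathcal{F}_0=S_y(\alpha\nu-\beta w)$,
\begin{equation}
U-\vec{v}\cdot\nabla\mathcal{F}_0 = \Big(\frac{G}{2}+\gamma k^2\Big)\nu^2 - 2(\gamma t+\alpha)\nu w + (2\beta-\gamma)w^2
+ (2t\alpha-2k^2\beta-\gamma)S_y^2 \, .
\end{equation}
Choose $\alpha=3\gamma/t$ and $\beta=\gamma+32\gamma^2/(Gt^2)$. By the first condition~\eqref{eq:large}, this form is at least
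$G\nu^2/4+\gamma(w^2+S_y^2)\geq c\gamma d^2$, where $d^2=\nu^2+w^2+S_y^2$. Moreover $\beta\leq C\gamma$, by the same condition if
$t^2\leq1/2$ and by Eq.~\eqref{eq:hyp} otherwise.

Now take $\mathcal{F}=\chi(n)\mathcal{F}_0$, where $\chi=1$ for $n\leq n_1$ and $\chi$ decreases to zero over a finite range, so
slowly that $|n\chi'|$ is below a small constant. Since $U\geq c\gamma d^2$ for $n\geq n_1$, we have
$U-\chi\,\vec{v}\cdot\nabla\mathcal{F}_0\geq c\gamma d^2$ everywhere. The other two terms of $\mathcal{R}$ obey
$|\mathcal{F}_0\,\vec{v}\cdot\nabla\chi|\leq C\gamma|n\chi'|d^2$ and $n|\nabla\mathcal{F}|^2\leq C(\gamma/t)^2d^2$. By the second
condition~\eqref{eq:large}, $\mathcal{R}>0$ unless $d=0$, that is, unless $\vec{S}=(t,0,\pm k)$. The claim follows from
Eq.~\eqref{eq:square}.

If Eq.~\eqref{eq:large} fails, then $k\geq c$ and $\tau t^2\leq C\gamma$. Given a small constant $G_0$, we are left with a
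\emph{dilute regime}, where $G\leq G_0$ and $\gamma,\lambda=O(G)$, and a \emph{weak-coupling regime}, where $G\geq G_0$ and
$t,\gamma,\lambda$ tend to zero with $\gamma_0$.

\paragraph{Period of the low-energy states}
We cut a periodic path at the zeros of $S_y$ and reflect the pieces. Reflection arguments of this kind are familiar from
one-dimensional pattern-forming functionals~\cite{Mizel1998}. The variable $\psi=(\xi+\mi\eta)/\sqrt{I}$ is homogeneous of degree
$1/2$ in $\vec{S}$ and is rotated by $\vec{v}$, so that $|\psi'-2\mi k\psi|^2\leq C|\vec{S}'-\vec{v}|^2/n$. Since $U$ can be
negative only for $n\leq n_1$, Eq.~\eqref{eq:Uboost} yields
\begin{equation}
\mathcal{L} \geq c\,|\psi'-2\mi k\psi|^2 - C\gamma|\psi|^2 \, .
\label{eq:psi}
\end{equation}
Almost everywhere on the set $S_y=0$, both $\psi$ and $\psi'$ are real. There $|\psi'-2\mi k\psi|\geq2k|\psi|$, and hence
$\mathcal{L}\geq0$, with equality only at the uniform states.

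Next consider an interval of length between $3\pi/4k$ and $3\pi/2k$ on which $S_y$ keeps its sign, and let $\varsigma$ be the $L^2$
norm of $\psi'-2\mi k\psi$ on it. Then $\psi=A\me^{2\mi kx}+O(\varsigma)$ for some constant $A$. The imaginary part of the first
term attains both values $\pm|A|/\sqrt{2}$, while $\mathrm{Im}\,\psi$ keeps its sign. Hence $|A|\leq C\varsigma$, and
Eq.~\eqref{eq:psi} gives $\int\mathcal{L}\,\dif x>0$ for small $\gamma$. By subdivision the same holds for longer intervals, and for
periodic paths on which $S_y$ never vanishes.

It remains to consider an arc between consecutive zeros of $S_y$ with $\int\mathcal{L}\,\dif x\leq0$. Its length $L$ is less than
$3\pi/4k$. Joining the arc to its mirror image gives a loop with the same $\langle\mathcal{L}\rangle$ and with wave number
$Q=\pi/L>4k/3$. Inserting the Fourier series of $\psi$ into Eq.~\eqref{eq:psi}, we see that $|jQ-2k|\leq C\sqrt{\gamma}$ for some
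integer $j$, which can only be $j=1$. Together with Eq.~\eqref{eq:Ubound}, this gives
\begin{equation}
(Q-2k)^2 + \left\langle |\vec{S}'-\vec{v}|^2/n + G(n-1)^2 \right\rangle \leq C\gamma \, .
\label{eq:local}
\end{equation}
Thus $\sqrt{I}$ is constant up to $O(\sqrt{\gamma})$. It is bounded above by Eq.~\eqref{eq:local}, and away from zero because $U>0$
for $n\leq c$. Let $\vec{u}(x)$ be the unit vector $(\xi,\eta,\zeta)/I$, rotated by the angle $-Qx$ about the $\zeta$ axis. By
Eq.~\eqref{eq:local}, $\vec{u}$ differs from a constant by $O(\sqrt{\gamma})$ in the Sobolev space $H^1$. It can therefore be
written uniquely as $(\vec{u}_0+\vec{a})/|\vec{u}_0+\vec{a}|$, where $\vec{u}_0$ is a constant unit vector and
$\vec{a}(x)\perp\vec{u}_0$ is small and has zero average. We define $P$ as the $\zeta$ component of $\vec{u}_0$.

\paragraph{Elimination of the stiff variables}
All loops of nonpositive energy obtained in this way lie in a small neighborhood to which a Lyapunov-Schmidt reduction applies.
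We use $Qx$ as the coordinate, so that the period is fixed.

In the weak-coupling regime we put $\sqrt{n}=1+\varrho$. At the reference point $t=\gamma=\lambda=0$, $Q=2$,
\begin{equation}
\mathcal{L} = \varrho'^2 + \frac{G}{2}\varrho^2(2+\varrho)^2 + \frac{1}{4}(1+\varrho)^2|\vec{u}'|^2 \, .
\end{equation}
Use the squared norm $\langle|\vec{a}'|^2+\varrho'^2+G\varrho^2\rangle$, which controls the supremum of $|\vec{a}|+|\varrho|$. In this
norm the Hessian at $\vec{a}=\varrho=0$ is positive definite, and $\langle\mathcal{L}\rangle$ is analytic and bounded in a fixed
complex neighborhood of the reference point, both uniformly for $G\geq G_0$. In the dilute regime we put
$\sqrt{I}=\sqrt{\bar{I}}+\varrho$ with $\langle\varrho\rangle=0$, and keep $\bar{I}\in[c,C]$ fixed for the moment. The same two
properties then hold in the $H^1$ norm, the reference point being $G=\gamma=\lambda=0$, $Q=2k$.

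In both cases the functional is strictly convex in $(\vec{a},\varrho)$ on a fixed ball. By the implicit function theorem it has a
unique minimum there, analytic in the remaining variables with uniform bounds. A translation rotates $\vec{u}_0$ about the $\zeta$
axis, so the minimum value $f$ depends on $\vec{u}_0$ only through $P$, and is analytic for $-1\leq P\leq1$. At $P=\pm1$ the minimizer
is translation invariant, by uniqueness, and $f$ does not depend on $Q$. Hence $\partial_Qf/(1-P^2)$ is analytic. For the reference
values of the couplings, the kinetic energy is at least $c\,(Q-2k)^2$ times the squared transverse part of $\langle\vec{u}\rangle$,
and $f$ equals $(1-P^2)(Q-2k)^2$ times a positive function. The ratio $\partial_Qf/(1-P^2)$ therefore has a simple zero, and the
minimization over $Q$ also preserves analyticity. In the weak-coupling regime the result is the function $e(P)$.

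In the dilute regime, averaging Eq.~\eqref{eq:Uboost} over the rotation gives, with all derivatives,
\begin{equation}
f = \Big(\frac{G}{2}+\gamma k^2\Big)(\bar{I}-1)^2 - \Delta_0\bar{I}^2(1-P^2) + \Lambda\bar{I}(1-P) + O(G^2) \, ,
\label{eq:f}
\end{equation}
where $\Delta_0=\gamma k^2-Gt^2/4$. The part of $f$ that is odd in $P$ is $-\Lambda\bar{I}P\,[1+O(G)]$, so only $P\geq0$ matters.
Let $a_0$ be a small constant, chosen before $G_0$, which is in turn chosen before $\gamma_0$. There are three cases.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $\Delta_0\geq a_0G$, then $f$ is strictly convex in $(\bar{I},\bar{I}P)$. Its minimizer is unique, is continuous in the
parameters, and has $P=0$ when $\Lambda=0$. It is the uniform state precisely when $\partial_Pf\leq0$ at that state.
\item If $\Delta_0<a_0G$ and $|\Delta_0|+\Lambda>Ca_0G$ with $C$ large enough, then
$f(P)-f(1)=\bar{I}(1-P)[\Lambda-\Delta_0\bar{I}(1+P)+O(G^2)]$ is positive for $0\leq P<1$. The minimizer is the uniform state.
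\item If $|\Delta_0|+\Lambda\leq Ca_0G$, then $f/G$ has a nondegenerate minimum in $\bar{I}$, close to $1$. This defines $e(P)$, and
$e/G$ is analytic in $P$, $t$, $G$, $\gamma/G$, and $\lambda/G$.
\end{enumerate}

The uniform state is an exact stationary point, so $e(1)=0$, and the minimum $e_{\min}$ of the reduced function is nonpositive. We
have shown that every piece of an arbitrary path satisfies $\int(\mathcal{L}-e_{\min})\,\dif x\geq0$. Thus $e_{\min}$ is the exact
ground-state value of $\langle\mathcal{L}\rangle$. A nonuniform ground state must coincide with a minimizing loop on one arc, and hence
everywhere, because both solve the same Euler-Lagrange equations. Only case (c) and the weak-coupling regime need further study.

\section{Energy barrier}
\label{sec:barrier}
In these two regimes, differentiating Eq.~\eqref{eq:Uboost} at the minimizer gives
\begin{equation}
\partial_\gamma e = -k^2\,[1-P^2+o(1)] \, , \qquad \partial_\Lambda e = 1-P+o(1) \, .
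\label{eq:HF}
\end{equation}
Here $o(1)$ stands for an analytic function that is small, together with its derivatives in $P$, when $a_0$, $G_0$, and $\gamma_0$ are
small. In this section we take $\lambda=0$, so that $e$ is even in $P$ and in $t$. By Eq.~\eqref{eq:HF}, the condition $e(0)=0$ defines
an analytic function $\gamma_*(t^2,G)$. At $\gamma=\gamma_*$ we can write $e=P^2(1-P^2)\,\mathcal{B}$, with $\mathcal{B}$ analytic in
$P^2$, $t^2$, and $G$. We now compute its leading terms at fixed $|P|<1$, writing $r^2=1-P^2$. The method is to choose $\mathcal{F}$ in
Eq.~\eqref{eq:square} so that $\mathcal{R}$ is nearly flat. Our functions $\mathcal{F}$ are odd in $S_y$. Their flows therefore inherit
the reflection symmetry, and orbits that cross the plane $S_y=0$ twice are closed.

\paragraph{Weak Raman coupling}
Fix $G>0$ and let $X=S_x-t$, $Y=S_y$, so that $U=G\nu^2/2+\gamma(\nu^2-X^2-Y^2)$. We take $\gamma=\tau t^2/2$ and
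\begin{equation}
\mathcal{F} = \tau t\,Y \left[ \nu - \frac{3-2\tau}{4}\,tX \right] , \qquad \nu = (1-\tau)\,tX + \tilde{\nu} \, .
\end{equation}
Using Eq.~\eqref{eq:grad} and $G(1-\tau)=2\tau$, one finds that the terms of order $t^2$ and $t\tilde{\nu}$ cancel from $\mathcal{R}$.
What remains is
\begin{equation}
\mathcal{R} = \frac{G}{2}\tilde{\nu}^2 - 3\tau^2t^2\tilde{\nu}Y^2 + \tau^3t^3XY^2 + t^4q(X,Y)
+ O(t^5+t^3|\tilde{\nu}|+t^2\tilde{\nu}^2) \, ,
\label{eq:Rweak}
\end{equation}
with $q$ a quadratic form. Along the flow of $\mathcal{F}$,
\begin{equation}
Y' = 2X+2\tau tY^2+O(t^2+t|\tilde{\nu}|) \, , \qquad \tilde{\nu}' = -\tau t^2XY+O(t^3+t|\tilde{\nu}|) \, .
\end{equation}
On a general loop these equations acquire the terms $D_y$ and $\vec{D}\cdot\nabla\tilde{\nu}$, where $\nabla\tilde{\nu}=\vec{S}/n+O(t)$.
The identity $\langle(Y^3)'\rangle=0$ then gives
\begin{equation}
\langle XY^2\rangle = -\tau t\langle Y^4\rangle + O\big(t^2+\langle t|\tilde{\nu}|+|\vec{D}|\rangle\big) \, .
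\end{equation}
A loop with $\tilde{\nu}=0$ and $\vec{D}$ parallel to $\vec{S}$ has energy $O(t^4)$. The minimizer consequently has $\tilde{\nu}$ and
$\vec{D}$ of order $t^2$. At order $t^4$ the part of $\vec{D}$ perpendicular to $\vec{S}$ enters only through $|\vec{D}|^2$, and it can
be set to zero because the resulting orbits are closed. Up to a multiple of $t^4r^2$ and to higher orders,
\begin{equation}
e = \min_{\tilde{\nu}} \left\langle \frac{1}{4}\big(\tilde{\nu}'+\tau t^2XY\big)^2 + \frac{G}{2}\tilde{\nu}^2
- 3\tau^2t^2\tilde{\nu}Y^2 - \tau^4t^4Y^4 \right\rangle ,
\end{equation}
where $X+\mi Y=r\me^{2\mi x}$. The minimizer has the form $\tilde{\nu}=t^2r^2(\nu_0+\nu_2\cos4x)$, for which the average equals
$t^4r^4$ times
\begin{equation}
\frac{G}{2}\nu_0^2 - \frac{3}{2}\tau^2\nu_0 + \frac{1}{8}\Big(4\nu_2-\frac{\tau}{2}\Big)^2 + \frac{G}{4}\nu_2^2
+ \frac{3}{4}\tau^2\nu_2 - \frac{3}{8}\tau^4 \, .
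\end{equation}
Its minimum is $-b_1$, with
\begin{equation}
b_1 = \frac{9\tau^4}{8G} + \frac{\tau^2(2-3\tau)^2}{16\,(8+G)} - \frac{\tau^2}{32} + \frac{3\tau^4}{8}
= \tau^3\,\frac{59-57\tau+9\tau^2}{32\,(4-3\tau)} \, .
\end{equation}
By Eq.~\eqref{eq:HF}, a shift of $\gamma$ of order $t^4$ changes only the coefficient of $r^2$. Requiring $e=0$ at $r=1$ gives
$e=b_1t^4r^2(1-r^2)$ to this order, that is,
\begin{equation}
\gamma_* = \frac{\tau t^2}{2}+O(t^4) \, , \qquad \mathcal{B} = b_1t^4+O(t^6) \, .
\label{eq:weak}
\end{equation}

\paragraph{Low density}
Now fix $t<1$, and let $s=t^2$, $\varepsilon=G/4k^4$. We take
\begin{equation}
\gamma k^2 = \frac{Gs}{4}\left[1-2\varepsilon\Big(1-\frac{3s}{8}\Big)\right] , \qquad
\mathcal{F} = \frac{G}{2k}\,F \, , \qquad F = \eta\Big(t\iota+\frac{s}{4}\xi\Big) \, .
\label{eq:trial}
\end{equation}
Then $\vec{v}\cdot\nabla\mathcal{F}=G\,[t\iota\xi+s(\xi^2-\eta^2)/4]$ removes the oscillating part of Eq.~\eqref{eq:Uboost}. In the
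variables~\eqref{eq:boost}, Eq.~\eqref{eq:grad} becomes $n|\nabla\mathcal{F}|^2=G\varepsilon W$, with
\begin{equation}
W = 2(F_I-tF_\xi)(IF_I+\xi F_\xi+\eta F_\eta) - (I+t\xi)(F_I^2-F_\xi^2-F_\eta^2) \, .
\end{equation}
Inserting $F$, we obtain
\begin{multline}
\frac{\mathcal{R}}{G} = \frac{2+s}{4}\,\iota^2
- \varepsilon s\,\iota\left[\Big(3-\frac{15s}{16}\Big)\eta^2+\frac{9s}{16}\xi^2+\frac{t}{2}\xi\right] \\
+ \varepsilon s\left[\frac{2-s}{4}(\xi^2-\eta^2)-\frac{t^3}{16}(\xi^3-3\xi\eta^2)\right] + O(\varepsilon\iota^2) \, .
\label{eq:Rdilute}
\end{multline}
By Eq.~\eqref{eq:f}, the minimizer has $\iota=O(G)$. On such loops $\nabla\mathcal{R}=O(G^2)$, so a departure from the flow of
$\mathcal{F}$ can lower the energy only by $O(G^4)$. It is therefore enough to average $\mathcal{R}$ over the closed orbits of the flow.
Let a dot denote the derivative with respect to $\theta=2kx$. Differentiating $W$ with respect to $F_I$, $F_\xi$, and $F_\eta$ gives, to
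first order in $\varepsilon$,
\begin{equation}
\begin{split}
\dot{\iota} &= \varepsilon\left[t\,(2-s/2)\,\eta - s\,\xi\eta\right] , \\
\dot{\xi} &= -\eta + \varepsilon\left[-3s\eta/2 + t\,(2-s)\,\xi\eta\right] , \\
\dot{\eta} &= \xi + \varepsilon\left[s\xi/2 + t\,(2-s/2)\,\eta^2 + ts\,\xi^2/2\right] .
\end{split}
\label{eq:flow}
\end{equation}
At zeroth order $\xi+\mi\eta=r\me^{\mi\theta}$. Averaging the derivative of $\xi\eta$ shows that $\langle\xi^2-\eta^2\rangle$ is a multiple
of $\varepsilon r^2$ at first order. Averaging the derivative of $\xi^2\eta-\eta^3/3$ gives, at the same order,
\begin{equation}
\langle\xi^3-3\xi\eta^2\rangle = -\varepsilon t r^4\left[\frac{2-s}{4}-\frac{2-s/2}{4}+\frac{s}{8}\right] = 0 \, .
\end{equation}
The second line of Eq.~\eqref{eq:Rdilute} therefore contributes no term in $r^4$. The first of Eqs.~\eqref{eq:flow} integrates to
$\iota=\varepsilon\,[\iota_0-t(2-s/2)\,r\cos\theta+(s/4)\,r^2\cos2\theta]$, with a free constant $\iota_0$. Up to a multiple of $r^2$ and
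to terms of order $G$,
\begin{equation}
\frac{\langle\mathcal{R}\rangle}{G\varepsilon^2} = \frac{2+s}{4}\,\iota_0^2 - \frac{3s(8-s)}{16}\,r^2\iota_0
+ s^2r^4\left[\frac{2+s}{128}+\frac{3(2-s)}{32}\right] .
\end{equation}
The minimum over $\iota_0$ is $-b_2s^2r^4$, with
\begin{equation}
b_2 = \frac{9(8-s)^2}{256\,(2+s)} - \frac{2+s}{128} - \frac{3(2-s)}{32} = \frac{472-152s+31s^2}{256\,(2+s)} \, .
\end{equation}
As before, a shift of $\gamma$ of order $G^3$ enforces $e=0$ at $r=1$. Hence
\begin{equation}
\gamma_* = \frac{Gt^2}{4k^2}\left[1-\frac{G(8-3t^2)}{16k^4}+O(G^2)\right] , \qquad
\mathcal{B} = \frac{b_2\,G^3t^4}{16k^8}+O(G^4) \, .
\label{eq:dilute}
\end{equation}

\paragraph{Matching of the two expansions}
The two independent calculations give the same value, $59\,G^3t^4/1024$, in their common limit. In the dilute regime,
Eqs.~\eqref{eq:weak} and~\eqref{eq:dilute} show that the analytic function $\mathcal{B}$ is divisible by $G^3t^4$. The ratio
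$\mathcal{B}/B$, with $B$ given by Eq.~\eqref{eq:B}, is thus analytic in $G$ and $t^2$. It equals $1$ both at $G=0$ and at $t=0$, and so
differs from $1$ by $O(Gt^2)$. In the weak-coupling regime the difference is $O(t^2)$, by Eq.~\eqref{eq:weak} and the uniform bounds of
Sec.~\ref{sec:red}. The same reasoning applies to $\gamma_*$. In both regimes, therefore,
\begin{equation}
\mathcal{B} = B\,[1+O(\tau t^2)] \, , \qquad \gamma_* = \frac{\tau t^2}{2k^2}\,[1+O(\tau t^2)] \, .
\label{eq:uniform}
\end{equation}
Since $\tau t^2\leq C\gamma$, this proves Eq.~\eqref{eq:barrier}.

\section{Order of the transition and Raman detuning}
\label{sec:order}
Let $\Delta=k^2(\gamma-\gamma_*)$. Integrating Eq.~\eqref{eq:HF}, first in $\gamma$ at $\Lambda=0$ and then in $\Lambda$, we obtain
\begin{equation}
e(P) = \Delta\,[P^2-1+o(1)] + B\,[P^2-P^4+o(1)] + \Lambda\,[1-P+o(1)] \, .
\label{eq:landau}
\end{equation}
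All three brackets vanish at $P=1$, and the first two are even. For $\Lambda>0$ one has $e(P)<e(-P)$ when $P>0$, so we restrict to
$0\leq P\leq1$. Dividing $e'(P)$ by the derivative of the first bracket, we see that $e'$ has the sign of $\Delta-\mathcal{E}(P)$, where
\begin{equation}
\mathcal{E}(P) = \frac{\Lambda}{2P}\,[1+o(1)] + B\,[2P^2-1+o(1)] \, .
\end{equation}
Because $B>0$, this function is strictly convex on $(0,1]$. Hence $e$ has at most one local minimum other than $P=1$. When $\Delta$ and
$\Lambda$ are of order $B$, the terms $o(1)$ are in fact $O(\gamma)$. Indeed, at $\Delta=\Lambda=0$ they vanish both for $G=0$ and for
$t=0$, as in the matching argument, and the further change is of order $B/\tau$.

\paragraph{Zero detuning}
For $\Lambda=0$ the function $\mathcal{E}$ is even and convex, hence increasing, and $e$ has no local minimum in $0<P<1$. The ground
state has $P=0$ for $\Delta>0$ and $P=\pm1$ for $\Delta<0$. The constrained minimizer at $P=0$ is unique, so it is invariant under
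$S_z\to-S_z$ and has $S_z=0$ everywhere. Together with cases (a) and (b), this proves statement~I and the discontinuity of the transition.

The error term in Eq.~\eqref{eq:uniform} is analytic, so $\gamma_*$ increases with $t$, and there is a single crossing at fixed $G$ and
$\gamma$. Solving $\gamma_*=\gamma$ and using $\hbar\Omega_R=4E_R(1-\gamma)t$ gives Eq.~\eqref{eq:cr1}. According to Eq.~\eqref{eq:dilute},
the leading relative correction to $t$ at low density is $G(4+5g_{ss}/g_{dd})/16$. The factor $1-\gamma$ turns this into
Eq.~\eqref{eq:cr1dilute}, which completes statement~II.

For a small detuning, Eq.~\eqref{eq:landau} gives $P=\Lambda/2(\Delta+B)$ near the transition. The polarization per atom is $kP$, and
$\Lambda=k\hbar|\delta_R|/2E_R$. The response to the Zeeman field $\hbar|\delta_R|/2$ is therefore $k^2/[2(\Delta+B)E_R]$ to leading order,
and it diverges at $\Delta=-B$. On the other side, $-e'(1)$ is a positive multiple of the smallest second variation of the energy about the
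PW state, at a given amplitude of the modulation with $Q\simeq2k$. It vanishes exactly when there is a static Bogoliubov mode at such a
wave number, that is, when the gap of the roton~\cite{Martone2012,Ji2015} closes. This happens at $\Delta=B$. Since
$\partial\Delta/\partial\ln\Omega_R=-2\gamma\,[1+O(\gamma)]$, statement~III follows.

\paragraph{Finite detuning}
At fixed $t$, $G$, and $\Lambda$, the energy $e(P)$ decreases with $\Delta$ for every $0\leq P<1$. The uniform state is thus left at a
single value of $\Delta$. The roton gap closes on the line $e'(1)=0$, which to leading order is $\Delta=B+\Lambda/2$. Along this line
\begin{equation}
e''(1) = \Lambda\,[1+o(1)] - 8B\,[1+o(1)] \, .
\end{equation}
By Eq.~\eqref{eq:HF} this quantity increases with $\Lambda$, and it has a single zero $\Lambda_{\mathrm{t}}=8B\,[1+O(\gamma)]$.

If $\Lambda\geq\Lambda_{\mathrm{t}}$, then on the roton line $\mathcal{E}(1)=\Delta$ and $\mathcal{E}'(1)\leq0$. Convexity gives
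$\mathcal{E}>\Delta$ on $(0,1)$, so $P=1$ is still the only minimizer there. For any larger $\Delta$ it is unstable. The transition is
therefore continuous and occurs exactly where the gap closes. The same is true in case (a), where $\Lambda\gg B$ on the boundary.

If $\Lambda<\Lambda_{\mathrm{t}}$, then $e$ already takes negative values on the roton line. The transition occurs at a smaller $\Delta$,
where $e'(1)<0$, and is discontinuous. To leading order, Eq.~\eqref{eq:landau} reads
\begin{equation}
e(P) = (1-P^2)\left[\frac{\Lambda}{1+P}+BP^2-\Delta\right] ,
\end{equation}
so the stripes appear at the minimum of the bracket, $2P(1+P)^2=\Lambda/B$. With $\hbar|\delta_R|=2E_R\Lambda/k$, this proves
statement~IV.

\section{Conclusion}
\label{sec:concl}
We have determined the global minimizers of the Gross-Pitaevskii energy of a Raman-coupled Bose gas with weak spin-spin interaction. At
zero detuning the three known phases are the only ones. The stripe phase ends at a first-order transition, but its barrier is smaller than
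the variational one by a factor of order $g_{ss}n_0/E_R$ at low density. The same barrier sets the range of metastability and the
tricritical detuning, beyond which the transition becomes a continuous roton instability.

The analysis has definite limits. We have not computed the constant $\gamma_0$, and densities with $g_{ss}n_0\sim E_R$, where the three
phases are expected to meet~\cite{Li2012}, are not covered. Unequal intraspecies couplings would add odd powers of $P$ to
Eq.~\eqref{eq:landau}. Finally, the mean-field barrier is so low that quantum and thermal fluctuations may compete with it, and their
dependence on the imbalance remains to be calculated.

\end{document}
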